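\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Essential normality without boundary regularity]{Essential normality of submodules without boundary regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dimensions in which submodules of the finite rank $d$-shift Hilbert module are essentially normal under no algebraic hypothesis and no hypothesis at the boundary. For $d=2$ we prove that every finitely generated submodule, and every submodule defined by an arbitrary set of zeros with multiplicities, is $p$-essentially normal for $p>2$, with the optimal decay of singular values. For zero sets, $p$-essential normality also holds in the Hardy space of the ball in $\CC^2$. For every $d\geq3$ we construct a singly generated submodule, and the submodule of a discrete zero set, neither of which is essentially normal. The construction applies to the Hardy and Bergman spaces as well, and disproves a conjecture of Douglas.
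\end{abstract}

\maketitle

\section{Introduction}

Arveson's conjecture that polynomial submodules of the $d$-shift are essentially normal has recently been proved. In this paper we ask whether essential normality depends on the polynomials at all. We show that in two variables it does not, and that in three or more variables it does.

For $d\geq1$ and $\sigma\geq1$, let $H_d(\sigma)$ be the Hilbert space of analytic functions on the unit ball $\BB_d$ with reproducing kernel $(1-\langle z,w\rangle)^{-\sigma}$. The values $\sigma=1$, $d$ and $d+1$ give the Drury-Arveson space $H_d^2$, the Hardy space and the Bergman space. For finite $r$, let $S_1,\ldots,S_d$ be the operators of multiplication by the coordinates on $H_d(\sigma)\otimes\CC^r$. A \emph{submodule} is a closed subspace $M$ invariant under these operators. We write $A_i$ for the restriction of $S_i$ to $M$, and $B_i$ for its compression to the quotient module $M^\perp$. The submodule is \emph{essentially normal} if the commutators $[A_i^*,A_j]$ are compact, and \emph{$p$-essentially normal} if they lie in the Schatten class $\mathcal{L}^p$. The same terms are used for the quotient.

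Arveson \cite{Arv05} conjectured that submodules generated by homogeneous polynomials are $p$-essentially normal for $p>d$, and that those generated by arbitrary polynomials are essentially normal. Among the partial results are theorems on principal submodules \cite{GW08,DW11,FX18}, theorems on smooth varieties \cite{EE15}, and Kennedy's method \cite{Ken15} of decomposing a submodule into an algebraic sum of essentially normal ones. The homogeneous conjecture was proved by Bruce and Dor-On \cite{BD26} and by Ding, Fang and Tang \cite{DFT26a}, and the latter authors then treated all polynomial submodules \cite{DFT26b}. The positive results we know for non-algebraic generators or varieties, such as \cite{DGW17,DW17}, assume regularity at the boundary, typically analytic continuation across it.

In one variable nothing of the kind is needed. By the theorem of Berger and Shaw \cite{BS73}, every finitely generated submodule of the Bergman space of the disc has a trace class self-commutator. An argument of Berger gives the same conclusion for submodules defined by zeros (see \cite[Section 1]{Dou06}). We will call a submodule $M$ \emph{local} if $M^\perp$ is the closed span of joint generalized eigenvectors of $S_1^*,\ldots,S_d^*$. The basic example is
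\[
I(V)=\{F\in H_d(\sigma)\mid F|_V=0\},
\]
where $V$ is any subset of $\BB_d$. One may also impose vanishing conditions of higher order. Douglas conjectured that every local submodule of the Bergman space of a smooth strongly pseudoconvex domain in $\CC^d$ is $p$-essentially normal for $p>d$ \cite[Conjectures 6 and 7]{Dou06}. He proposed the same for a class of Hilbert modules that includes the Hardy space \cite[Conjecture 8]{Dou06}. Some hypothesis on $M$ is necessary: Gleason, Richter and Sundberg \cite{GRS05} used Bergman invariant subspaces of infinite index to obtain submodules of $H_2^2$ that are not essentially normal.

Our first result extends both one-variable theorems to the $2$-shift. By a \emph{finitely generated} submodule we mean the closure of $\CC[z]f_1+\ldots+\CC[z]f_k$, where $f_1,\ldots,f_k$ are arbitrary elements of the space. We write $s_n$ for singular values.

\begin{thm}\label{thm:A}
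Let $M$ be a submodule of $H_2^2\otimes\CC^r$ that is either finitely generated or local. Then
\[
s_n([A_i^*,A_j])+s_n([B_i^*,B_j])=O(n^{-1/2}),\quad 1\leq i,j\leq2.
\]
In particular, $M$ and its quotient are $p$-essentially normal for every $p>2$.
\end{thm}

The rate $n^{-1/2}$ is already attained by $M=H_2^2$. A special case is that the restriction of $H_2^2$ to any subset of $\BB_2$ is $p$-essentially normal for $p>2$. The proof covers a range of spaces, and gives the statement proposed by Douglas for the Hardy space of $\BB_2$.

\begin{thm}\label{thm:B}
Let $1\leq\sigma\leq2$, and let $M$ be a submodule of $H_2(\sigma)\otimes\CC^r$ that is either local, or generated by finitely many vectors whose entries are multipliers. Then $M$ and its quotient are $p$-essentially normal for every $p>2$.
\end{thm}

In three variables even compactness is lost, for both classes of submodules.

\begin{thm}\label{thm:C}
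Let $d\geq3$, let $\sigma\geq1$ and let $s\geq0$ be an integer. There are a multiplier $f$ of $H_d(\sigma)$ of class $C^s$ on $\overline{\BB_d}$, and a set $V$ of zeros of $f$ with no accumulation point in $\BB_d$, with the following property. If $M$ is a submodule of $H_d(\sigma)$ such that $f\in M\subseteq I(V)$, then neither $M$ nor its quotient is essentially normal.
\end{thm}

Taking $\sigma=d+1$ and $M=I(V)$ disproves Conjectures 6--8 of \cite{Dou06}. Taking for $M$ the submodule generated by $f$ shows that the analyticity assumed in \cite{DGW17} cannot be replaced by any finite order of smoothness. For the $d$-shift, since $d=1$ is covered by the Beurling-Lax theorem, the answer is now complete: all finitely generated submodules are essentially normal if and only if $d\leq2$, and the same is true of all local submodules.

To prove the first two theorems we decompose the ball rather than the submodule. An exact formula expresses $S_1^*-\frac12S_1^{*2}S_1$ as an average, over $\lambda$ in the disc, of operators of division by a M\"obius function vanishing on the slice $\{z_1=\lambda\}$. Between $M$ and $M^\perp$, such an operator factors through a version of $M/(z_1-\lambda)M$, on which the remaining variable acts as a single contraction. With a suitable norm, this contraction differs from a unitary by an amount that is only logarithmic in the data. The boundary behaviour of $M$ then enters only through the integrability of the logarithm of an analytic function. Dividing by $z_1-\lambda$ for almost every $\lambda$ is a classical device in the theory of subnormal operators (see for example \cite{Tho86}). The one-variable results we need are essentially known, and are credited in Section \ref{sec:contractions}.

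There are five further sections. Section \ref{sec:prelim} collects background. Section \ref{sec:contractions} contains trace estimates for a single contraction, and Section \ref{sec:slices} develops the slicing method. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:two}. Theorem \ref{thm:C} is proved in Section \ref{sec:three}, which depends only on Section \ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Hilbert modules}

The monomials form an orthogonal basis of $H_d(\sigma)$, with $\|z^\alpha\|^2=\alpha!/(\sigma)_{|\alpha|}$, where $(\sigma)_n=\sigma(\sigma+1)\cdots(\sigma+n-1)$. Each $S_i$ is a contraction. If $N$ is the number operator, then $S_i^*=(N+\sigma)^{-1}\partial_i$, and therefore
\begin{equation}\label{eq:ambient}
[S_i^*,S_j]=(N+\sigma)^{-1}(\delta_{ij}-S_jS_i^*),\qquad
\sum_{i=1}^dS_i^*S_i=1+(d-\sigma)(N+\sigma)^{-1}.
\end{equation}
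The operator $(N+\sigma)^{-1}$ is compact, and for $d=2$ its singular values are $O(n^{-1/2})$.

\subsection{Multipliers}

We use the following standard facts. Multipliers are bounded functions. The Fej\'er means of the homogeneous expansion of a multiplier are polynomials of no larger multiplier norm, and they converge to it in the strong operator topology. Hence submodules are invariant under multipliers. A multiplier of $H_d^2$ is a multiplier of $H_d(\sigma)$ of no larger norm. The multiplier norm of a homogeneous polynomial on $H_d^2$ equals its norm in $H_d^2$ (see \cite{Arv98}).

\begin{lem}\label{lem:generators}
A finitely generated submodule of $H_d^2\otimes\CC^r$ is generated by finitely many vectors whose entries are multipliers.
\end{lem}

\begin{proof}
By \cite[Theorem 1.1]{AHMR18}, each $f\in H_d^2\otimes\CC^r$ can be written as $\Phi/(1-\psi)$, where the entries of $\Phi$ are multipliers, and $\psi$ is a contractive multiplier with $\psi(0)=0$. Then $\Phi=(1-\psi)f$. The multipliers $(1-\psi)/(1-t\psi)$ have norm at most $2$, so $(1-t\psi)^{-1}\Phi\to f$ weakly as $t\uparrow1$. Thus $f$ and $\Phi$ generate the same submodule.
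\end{proof}

\subsection{Essential normality}

Let $P$ be the projection onto a submodule $M$, and let $Q=1-P$. Since $QS_iP=0$,
\begin{equation}\label{eq:corners}
\begin{aligned}
[A_i^*,A_j]&=P[S_i^*,S_j]P+(QS_j^*P)^*(QS_i^*P),\\
[B_i^*,B_j]&=Q[S_i^*,S_j]Q-(QS_i^*P)(QS_j^*P)^*.
\end{aligned}
\end{equation}
So the essential normality of $M$, that of its quotient, and the compactness of all the operators $QS_i^*P$ are equivalent (compare \cite{Arv05}).

\subsection{Pure contractions}

We write $H^2$ and $H^\infty$ for the Hardy spaces of the unit disc $\DD$, with variable $\zeta$. A contraction $T$ on a separable Hilbert space $\cK$ is \emph{pure} if $T^{*n}\to0$ strongly. Compressions of $T$ to semi-invariant subspaces are then pure. We write $[x]$ for the invariant subspace generated by $x$. The following facts can be found in \cite{SFBK10} and \cite{Ber88}.

A pure contraction is unitarily equivalent to the compression of the shift to a space $H^2(E)\ominus\Theta H^2(E')$, where $\Theta$ is a bounded analytic operator function with isometric boundary values. It has a contractive, weak-$*$ continuous $H^\infty$ functional calculus, and $\psi(T)$ is injective if $\psi$ is outer. If $T$ is annihilated by a nonzero function, then $T$ and each vector have inner minimal annihilating functions. In this case there is a \emph{maximal vector}, meaning one whose minimal function is that of $T$ \cite[Chapter II]{Ber88}.

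\section{Contractions with trace class defects}\label{sec:contractions}

For a contraction $T$, set
\[
\delta(T)=\tr(1-T^*T)+\tr(1-TT^*)\in[0,\infty].
\]
If $T$ is triangular with respect to a finite orthogonal decomposition, with diagonal blocks $T_i$, then computing traces in an adapted basis gives
\begin{equation}\label{eq:triangular}
\delta(T)\leq\sum_i\delta(T_i).
\end{equation}
By an \emph{intertwiner} we mean a bounded operator $X:\cK\to H^2$ such that $XTx=\zeta Xx$ for all $x$.

\subsection{Cyclic contractions}

The first lemma is Szeg\H{o}'s argument from the theory of orthogonal polynomials.

\begin{lem}\label{lem:szego}
Let $T$ be a contraction with a cyclic vector $x$, and let $X$ be an intertwiner with $(Xx)(0)\neq0$. Then
\[
\delta(T)\leq1+4\log\frac{\|X\|\|x\|}{|(Xx)(0)|}.
\]
\end{lem}

\begin{proof}
Let $d_n$ be the minimum of $\|p(T)x\|$ over monic polynomials of degree $n$. For monic $p$, the mean of $\log|p|$ on the circle is nonnegative. Jensen's inequality therefore gives $\|pXx\|\geq|(Xx)(0)|$, so $d_n\geq|(Xx)(0)|/\|X\|$. Orthonormalizing $x,Tx,\ldots$ gives a basis $(e_n)_{n\geq0}$ of $\cK$ with $\langle Te_n,e_{n+1}\rangle=d_{n+1}/d_n=:a_n$. Both $\|Te_n\|$ and $\|T^*e_{n+1}\|$ are at least $a_n$. Hence
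\[
\delta(T)\leq1+2\sum_n(1-a_n^2)\leq1+4\sum_n\log(d_n/d_{n+1}),
\]
and the last sum telescopes.
\end{proof}

The next lemma is a special case of results of Bercovici and Voiculescu \cite{BV77}. We include a proof, using their idea of exterior powers.

\begin{lem}\label{lem:torsion}
Let $T$ be a pure contraction with a cyclic vector. Suppose that $\psi(T)=0$, where $\psi\in H^\infty$ and $\psi(0)\neq0$. Then
\[
\delta(T)\leq4\log\frac{\|\psi\|_\infty}{|\psi(0)|}.
\]
\end{lem}

\begin{proof}
Realize $T$ on $\cK=H^2(E)\ominus\Theta H^2(E')$, and let $\theta$ be the inner factor of $\psi$. Then $|\theta(0)|\geq|\psi(0)|/\|\psi\|_\infty$ and $\theta H^2(E)\subseteq\Theta H^2(E')$. So there is a bounded analytic function $\Omega$ with isometric boundary values such that $\Theta\Omega=\theta$ and $\Omega\Theta=\theta$. In particular $\Theta(0)$ is invertible, with inverse $\Omega(0)/\theta(0)$.

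Let $x$ be cyclic. The vectors $px+\Theta g$, with $p$ a polynomial and $g\in H^2(E')$, are dense in $H^2(E)$. If $h_1,\ldots,h_m$ are of this form, then $\Omega h_i=p_i\Omega x+\theta g_i$. Since $\Omega x\wedge\Omega x=0$,
\[
\Omega h_1\wedge\cdots\wedge\Omega h_m=\theta^{m-1}G,
\]
where $G$ is a $\bigwedge^mE'$-valued function of class $H^{2/m}$. On the circle $\|G(\zeta)\|\leq\prod\|h_i(\zeta)\|$. Subharmonicity and H\"older's inequality give $\|G(0)\|\leq\prod\|h_i\|_{H^2(E)}$. Letting the $h_i$ tend to orthonormal constants $\xi_i\in E$, we obtain
\[
\|\Theta(0)^{-1}\xi_1\wedge\cdots\wedge\Theta(0)^{-1}\xi_m\|\leq|\theta(0)|^{-1}.
\]
Thus the compression of $\Gamma=(\Theta(0)\Theta(0)^*)^{-1}$ to any finite dimensional subspace has determinant at most $|\theta(0)|^{-2}$. Choose an orthonormal basis $(\xi_i)$ of the subspace diagonalizing this compression, with eigenvalues $t_i\geq1$. Then $\langle\Gamma^{-1}\xi_i,\xi_i\rangle\geq1/t_i\geq1-\log t_i$. It follows that
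\[
\tr(1-\Theta(0)\Theta(0)^*)\leq2\log|\theta(0)|^{-1}.
\]
If $P_E$ is the projection onto the constants, then $1-TT^*=P_\cK P_EP_\cK$ has the same trace as $P_EP_\cK P_E=1-\Theta(0)\Theta(0)^*$. Finally, $T$ is invertible because $\psi(T)=0$ and $\psi(0)\neq0$, so $T^*T$ and $TT^*$ are unitarily equivalent.
\end{proof}

\subsection{Contractions with an injective intertwiner}

For qualitative results of the following kind, see \cite{Gam08}.

\begin{lem}\label{lem:injective}
Let $T$ be a pure contraction with an injective intertwiner $X$, and let $x\in\cK$ satisfy $(Xx)(0)\neq0$. Then
\[
\delta(T)\leq1+8\log\frac{\|X\|\|x\|}{|(Xx)(0)|}.
\]
\end{lem}

\begin{proof}
For nonzero $y\in\cK$, let $\theta_y$ be the inner factor of $Xy$. We claim that for $v\in\cK$ and $\psi\in H^\infty$,
\begin{equation}\label{eq:divides}
\psi(T)v\in[y]\iff\psi Xv\in\theta_yH^2.
\end{equation}
The forward implication follows by applying $X$. Conversely, write $\psi Xv/Xy=\alpha_1/\alpha_2$ with $\alpha_1,\alpha_2\in H^\infty$ and $\alpha_2$ outer. Since $X$ is injective, $\alpha_2(T)\psi(T)v=\alpha_1(T)y\in[y]$. An outer function acts injectively on $\cK/[y]$, and the claim follows.

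Let $T'$ be the compression of $T$ to $\cK\ominus[x]$. By (\ref{eq:divides}), $\theta_x(T')=0$, and $|\theta_x(0)|\geq|(Xx)(0)|/\|Xx\|$. In view of (\ref{eq:triangular}) and the previous two lemmas, it remains to prove that $T'$ is cyclic. We may assume that its space is nonzero.

By (\ref{eq:divides}), the minimal function for $T'$ of a nonzero vector $v$ is $\theta_x/\gcd(\theta_x,\theta_v)$. Let $y$ be a maximal vector. Then $\theta=\gcd(\theta_x,\theta_y)$ divides every function in $X\cK$. By (\ref{eq:divides}) again,
\[
(\theta_x/\theta)(T)\cK\subseteq[x],\qquad(\theta_y/\theta)(T)\cK\subseteq[y].
\]
The quotient of $\cK$ by $[x]\vee[y]$ is annihilated by two coprime inner functions, so it is zero. Hence $y$ is cyclic for $T'$.
\end{proof}

\section{Slices}\label{sec:slices}

In this section $1\leq\sigma\leq2$ and $H=H_2(\sigma)\otimes\CC^r$. The letter $j$ denotes a positive integer parameter, and $C$ denotes constants that depend only on $r$.

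\subsection{An auxiliary norm}

Let $e_{ab}$ be the normalization of $z_1^az_2^b$, and expand $x\in H$ as $\sum e_{ab}\otimes x_{ab}$ with $x_{ab}\in\CC^r$. We always write
\[
\beta=b+\sigma-1,\qquad\Lambda(a,b)=\frac{a+\beta+1}{a+1}\geq1.
\]
Then
\[
S_1e_{ab}=\Lambda(a,b)^{-1/2}e_{a+1,b},\qquad
S_2e_{ab}=\Big(\frac{b+1}{a+\beta+1}\Big)^{1/2}e_{a,b+1}.
\]
Put $\varepsilon=1$ if $\sigma=1$, and $\varepsilon=j^{-1/2}$ if $\sigma>1$. Define
\[
w(0,b)=\varepsilon\frac{(\sigma)_b}{b!},\qquad w(a,b)=\Lambda(a-1,b)^{1/2}\quad(a\geq1),
\]
and let $\cD$ be the Hilbert space of all $x\in H$ with $\|x\|_w^2=\sum w(a,b)|x_{ab}|^2<\infty$. Its inclusion in $H$ is continuous, and changing $j$ replaces its norm by an equivalent one. The weights $w(0,b)$ are chosen so that the restriction map $(Rx)(\zeta)=x(0,\zeta)$ satisfies
\begin{equation}\label{eq:R}
\|Rx\|_{H^2\otimes\CC^r}\leq\varepsilon^{-1/2}\|x\|_w.
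\end{equation}

Let $J$ be the isometry of $H$ given by $Je_{ab}=e_{a+1,b}$. When $x$ and $Ju$ belong to $\cD$, set
\[
L(x,u)=\langle x,Ju\rangle_w=\sum_{a\geq1,\,b\geq0}\Lambda(a-1,b)^{1/2}\langle x_{ab},u_{a-1,b}\rangle.
\]
This is the formal inner product in $H$ of $(x-x(0,z_2))/z_1$ with $u$, and it does not depend on $j$. Whenever the left sides are defined,
\begin{equation}\label{eq:division}
L(S_1x,u)=\langle x,u\rangle,\qquad\text{and}\qquad L(x,S_1^*u)=\langle x,u\rangle\ \text{ if }Rx=0.
\end{equation}

Our error terms will be measured by
\[
q_j(x)=\sum_{a,b}\Lambda(a,b)^{1/2}\min\Big\{1,\frac{\Lambda(a,b)}{j}\Big\}|x_{ab}|^2+j^{-1/2}\sum_b(\beta+1)|x_{0b}|^2.
\]
Since $(\sigma)_b\leq(b+1)!$, we have
\begin{equation}\label{eq:w}
w(0,b)\leq\max\{1,j^{-1/2}\Lambda(0,b)\},\qquad w(a,b)^2\leq2\Lambda(a,b)\quad(a\geq1).
\end{equation}
In particular,
\begin{equation}\label{eq:q1}
\|x\|_w^2+\|Jx\|_w^2\leq Cq_1(x).
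\end{equation}
We write $x=x'+x''$, where $x'$ consists of the terms with $\Lambda(a,b)<j$. We write $S_2^\dagger$ for the adjoint of $S_2$ on $\cD$.

\begin{lem}\label{lem:weights}
On $\cD$, the operator $S_1$ is power bounded and $S_2$ is a pure contraction. There is a projection $\Pi$ on $H$ of rank at most $3jr$ such that, if $q_1(x)<\infty$, then
\begin{gather}
\|x'\|_w^2+\|Jx'\|_w^2\leq Cj^{1/2}\|x\|^2,\qquad
\|x''\|_w^2+\|Jx''\|_w^2\leq Cq_j(x),\label{eq:split}\\
\|S_2^jx\|_w^2+\|(S_2^\dagger)^jJx\|_w^2\leq C\big(q_j(x)+j^{1/2}\|\Pi x\|^2\big).\label{eq:decay}
\end{gather}
\end{lem}

\begin{proof}
For $a\geq1$ the weight $w(a,b)$ is nonincreasing in $a$, so $S_1$ is contractive on the span of these terms. Also $\|z_2^b\|_w^2=\varepsilon$ and $\|z_1z_2^b\|_w^2\leq1$. Hence the powers of $S_1$ have norm at most $\varepsilon^{-1/2}$.

For $n\geq1$ put $\gamma_n(a,b)=\|S_2^ne_{ab}\|_w^2/\|e_{ab}\|_w^2$. Then $\gamma_n(0,b)=1$. For $a\geq1$,
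\[
\|S_2^ne_{ab}\|^2\leq\prod_{i=1}^n\frac{\beta+i}{a+\beta+i}=\prod_{i=1}^a\frac{\beta+i}{\beta+i+n}\leq\Big(1+\frac{n}{a+\beta}\Big)^{-a},
\]
and so $\gamma_n(a,b)\leq(1+n/(a+\beta))^{1/2-a}\leq1$. Thus $S_2$ is a direct sum of contractive unilateral weighted shifts, and is pure. By Bernoulli's inequality,
\begin{equation}\label{eq:gamma}
\gamma_j(a,b)\leq\min\{1,\,2\Lambda(a-1,b)/j\},\quad a\geq2.
\end{equation}

The inequalities (\ref{eq:split}) follow from (\ref{eq:w}) and the identity $\|Jx\|_w^2=\sum\Lambda(a,b)^{1/2}|x_{ab}|^2$. Let $\Pi$ project onto the terms with $a\leq1$ and $\Lambda(a,b)<j$. There are at most $3j$ such pairs $(a,b)$. We have
\begin{align*}
\|S_2^jx\|_w^2&=\sum_{a,b}\gamma_j(a,b)w(a,b)|x_{ab}|^2,\\
\|(S_2^\dagger)^jJx\|_w^2&=\sum_{a\geq1,\,b\geq0}\gamma_j(a,b)\Lambda(a-1,b+j)^{1/2}|x_{a-1,b+j}|^2.
\end{align*}
In both sums the terms with $a\geq2$ contribute at most $Cq_j(x)$. This follows from (\ref{eq:gamma}), because $\Lambda(a-1,b)$ is at most $2\Lambda(a,b)$ and at most $\Lambda(a-1,b+j)$. For the terms with $a\leq1$, use $\gamma_j\leq1$ and apply (\ref{eq:split}) to $x''$ and to $\Pi x$.
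\end{proof}

\subsection{The estimate on one slice}

\begin{prop}\label{prop:slice}
Let $\cN\subseteq\cM$ be closed $S_2$-invariant subspaces of $\cD$, and let $T$ be the compression of $S_2$ to $\cK=\cM\ominus\cN$ in $\cD$. Let $x_1,\ldots,x_n$ and $u_1,\ldots,u_n$ be two families that are orthonormal in $H$, on which $q_1$ is finite. Suppose that $x_i\in\cM$ and that $L(\cdot,u_i)$ vanishes on $\cN$, for each $i$. Then
\[
\sum_{i=1}^n|L(x_i,u_i)|\leq Cj^{3/2}(1+\delta(T))+C\sum_{i=1}^n\big(q_j(x_i)+q_j(u_i)\big).
\]
\end{prop}

\begin{proof}
Define $Y=(1-T^jT^{*2j}T^j)P_\cK$ on $\cD$. Then $\|Y\|\leq2$. From
\[
1-T^jT^{*2j}T^j=(1-T^jT^{*j})+T^jT^{*j}(1-T^{*j}T^j)
\]
and telescoping, the trace norm of $Y$ satisfies $\|Y\|_1\leq j\delta(T)$.

Let $x\in\cM$ and $y\in\cD\ominus\cN$. Then $T^jP_\cK x=P_\cK S_2^jx$, and $\langle T^jv,y\rangle_w=\langle S_2^jv,y\rangle_w$ for $v\in\cK$. Therefore
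\[
\langle x,y\rangle_w=\langle P_\cK x,y\rangle_w=\langle Yx,y\rangle_w+\langle T^{*2j}P_\cK S_2^jx,(S_2^\dagger)^jy\rangle_w,
\]
which gives
\[
2|\langle x,y\rangle_w|\leq\langle|Y|x,x\rangle_w+\langle|Y^*|y,y\rangle_w+\|S_2^jx\|_w^2+\|(S_2^\dagger)^jy\|_w^2.
\]
Take $x=x_i$ and $y=Ju_i$, and sum over $i$. The last two terms are controlled by (\ref{eq:decay}), since $\sum\|\Pi x_i\|^2$ and $\sum\|\Pi u_i\|^2$ are at most $3jr$. For the first term, the map $x\mapsto x'$ from $H$ to $\cD$ has squared norm at most $Cj^{1/2}$, and the $x_i$ are orthonormal in $H$. Hence
\begin{align*}
\sum_i\langle|Y|x_i,x_i\rangle_w&\leq2\sum_i\langle|Y|x_i',x_i'\rangle_w+4\sum_i\|x_i''\|_w^2\\
&\leq Cj^{1/2}\|Y\|_1+C\sum_iq_j(x_i).
\end{align*}
The second term is treated in the same way, using the map $u\mapsto Ju'$.
\end{proof}

\subsection{Averaging over slices}

Let $\mu$ be normalized area measure on $\DD$. For $\lambda\in\DD$ put $c=(1-|\lambda|^2)^{1/2}$ and
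\begin{gather*}
m_\lambda(z_1)=\frac{z_1-\lambda}{1-\bar\lambda z_1},\qquad
\varphi_\lambda(z)=\Big(m_\lambda(z_1),\frac{cz_2}{1-\bar\lambda z_1}\Big),\\
U_\lambda F=\Big(\frac{c}{1-\bar\lambda z_1}\Big)^{\sigma}F\circ\varphi_\lambda.
\end{gather*}
The map $\varphi_\lambda$ is an automorphism of $\BB_2$. By the transformation rule for the kernel, $U_\lambda$ is unitary on $H$, with $U_\lambda^*=U_{-\lambda}$. Note that
\begin{equation}\label{eq:moebius}
U_\lambda S_1U_\lambda^*=m_\lambda(S_1),\qquad(RU_\lambda^*F)(\zeta)=c^\sigma F(\lambda,c\zeta).
\end{equation}

\begin{lem}\label{lem:average}
For $F\in H$ we have $\int q_j(U_\lambda^*F)\,d\mu(\lambda)\leq Cj^{-1/2}\|F\|^2$.
\end{lem}

\begin{proof}
Both $q_j$ and $U_\lambda$ respect the decomposition by powers of $z_2$, so we may assume that $r=1$ and $F=e_{0b}\,g(z_1)$. Then $\|F\|$ is the norm of $g$ in the space on $\DD$ with kernel $(1-z\bar w)^{-\beta-1}$. The vector $e_{ab}$ corresponds to the normalized monomial $e_a$, and $U_\lambda^*F$ corresponds to
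\[
g_\lambda(z)=\big(c/(1+\bar\lambda z)\big)^{\beta+1}g(m_{-\lambda}(z)).
\]
A check on monomials gives
\[
(\beta+1)\int|g_\lambda(0)|^2\,d\mu(\lambda)=(\beta+1)\int(1-|\lambda|^2)^{\beta+1}|g(\lambda)|^2\,d\mu(\lambda)\leq\|g\|^2,
\]
which accounts for the second sum in $q_j$. For the first sum, we claim that
\begin{equation}\label{eq:level}
\int\sum_{a:\,\Lambda(a,b)\geq k}|\langle g_\lambda,e_a\rangle|^2\,d\mu(\lambda)\leq\frac4k\|g\|^2,\quad k\geq1.
\end{equation}
This is trivial if $\beta=0$, since then $\Lambda=1$. If $\beta>0$, the norm is that of $L^2(\nu)$, where $d\nu=\beta(1-|z|^2)^{\beta-1}d\mu$, and $\int|ze_a|^2d\nu=1/\Lambda(a,b)$. So if $\Lambda(a,b)\geq k$, then at least half of the mass of $|e_a|^2\nu$ lies in $\{|z|^2\leq2/k\}$. The monomials are orthogonal on this set. Hence the integrand in (\ref{eq:level}) is at most
\[
2\int_{|z|^2\leq2/k}|g_\lambda|^2\,d\nu=2\int_{|m_\lambda(z)|^2\leq2/k}|g|^2\,d\nu.
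\]
For fixed $z$, the set of $\lambda$ with $|m_\lambda(z)|^2\leq2/k$ is a pseudohyperbolic disc of $\mu$-measure at most $2/k$. This proves (\ref{eq:level}). Now group the terms according to $k\leq\Lambda(a,b)<2k$ for $k=1,2,4,\ldots$, and note that the sum of $k^{-1/2}\min\{1,k/j\}$ over these $k$ is at most $Cj^{-1/2}$.
\end{proof}

In particular, $q_1(U_\lambda^*F)$ is finite for almost every $\lambda$.

\begin{prop}\label{prop:formula}
For $F,u\in H$,
\[
\big\langle\big(S_1^*-\tfrac12S_1^{*2}S_1\big)F,u\big\rangle=\int L(U_\lambda^*F,U_\lambda^*u)\,d\mu(\lambda).
\]
\end{prop}

\begin{proof}
By (\ref{eq:q1}) and Lemma \ref{lem:average}, the integral converges absolutely and defines a bounded form. So we may assume that $r=1$, that $F=z_1^az_2^b$, and that $u$ is a monomial. Put $x=U_\lambda^*F$ and $t=|\lambda|^2$. By (\ref{eq:moebius}), $U_\lambda$ maps $(x-x(0,z_2))/z_1$ to $z_2^bh_\lambda(z_1)$, where
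\[
h_\lambda(z)=\frac{(1-\bar\lambda z)z^a-\lambda^a(1-t)^{\beta+1}(1-\bar\lambda z)^{-\beta}}{z-\lambda}.
\]
This function is analytic near $\overline\DD$, and the integrand equals $\langle z_2^bh_\lambda(z_1),u\rangle$. On $|z|=1$, expand $(z-\lambda)^{-1}=\sum_{i\geq0}\lambda^iz^{-i-1}$. The mean of $h_\lambda(z)$ over $\arg\lambda$ is then seen to be
\[
\Big((1-t)-(1-t)^{\beta+1}\sum_{m\geq a}\frac{(\beta)_m}{m!}t^m\Big)z^{a-1}.
\]
This vanishes for $a=0$, as does the left side of the asserted identity. For $a\geq1$, put $n=a+\beta$. The integral of the coefficient over $0<t<1$ is
\begin{align*}
\frac12-\sum_{m\geq a}\frac{\beta(\beta+1)}{(\beta+m)(\beta+m+1)(\beta+m+2)}
&=\frac12-\frac{\beta(\beta+1)}{2n(n+1)}\\
&=\frac an\Big(1-\frac{a+1}{2(n+1)}\Big).
\end{align*}
Since $S_1^*F=\frac anz_1^{a-1}z_2^b$ and $S_1^*S_1F=\frac{a+1}{n+1}F$, the proof is complete.
\end{proof}

\section{Essential normality in two variables}\label{sec:two}

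We keep the notation of Section \ref{sec:slices}. Let $M$ be a nonzero submodule as in Theorem \ref{thm:B}. Constants may now depend on $M$ and on the vectors $f_l$ chosen below, but not on $j$, $n$ or $\lambda$.

\subsection{The slices of a submodule}

Let $\rho\leq r$ be the dimension of the span of $M$ over the field of meromorphic functions on $\BB_2$, and choose a basis $f_1,\ldots,f_\rho\in M$ of this span. In the finitely generated case, we take these to be the first $\rho$ of a list of generators $f_1,\ldots,f_k$ with multiplier entries. In the local case we put $k=\rho$.

After permuting the coordinates of $\CC^r$, we may assume that none of the leading principal minors $D_1,\ldots,D_\rho$ of the matrix $(f_1\ \cdots\ f_\rho)$ vanishes identically. By Cramer's rule,
\begin{equation}\label{eq:cramer}
D_\rho F=\sum_{l=1}^\rho E_l(F)f_l,\quad F\in M,
\end{equation}
where $E_l(F)$ is obtained from the determinant $D_\rho$ by replacing $f_l$ with $F$. Call a unit vector $e\in\CC^2$ \emph{admissible} if none of the $D_i$ vanishes identically on $\DD e$. The admissible vectors are dense in the sphere.

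\begin{prop}\label{prop:trace}
Suppose that $(1,0)$ is admissible. There are dense linear subspaces $M_0\subseteq M$ and $M_1\subseteq M^\perp$, a function $\Xi\in L^1(\mu)$ and, for almost every $\lambda$, closed $S_2$-invariant subspaces $\cN_\lambda\subseteq\cM_\lambda$ of $\cD$, all independent of $j$, with the following properties.
\begin{enumerate}
\item If $F\in M_0$ and $u\in M_1$, then for almost every $\lambda$ we have $U_\lambda^*F\in\cM_\lambda$, and $L(\cdot,U_\lambda^*u)$ vanishes on $\cN_\lambda$.
\item The compression $T_\lambda$ of $S_2$ to $\cM_\lambda\ominus\cN_\lambda$ satisfies
\[
\delta(T_\lambda)\leq C\big(\Xi(\lambda)+\log(1/\varepsilon)\big).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Put $g_l=U_\lambda^*f_l$ and
\[
\Xi(\lambda)=1+\log\frac1c+\sum_{l=1}^k\log(1+q_1(g_l))+\sum_{i=1}^\rho\big|\log|D_i(\lambda,0)|\big|.
\]
The first sum is integrable by Lemma \ref{lem:average}. Each $\log|D_i(\lambda,0)|$ is subharmonic, is not identically $-\infty$, and is bounded above by $C+C\log(1/c)$. Since its circular means increase, it is integrable. So $\Xi\in L^1(\mu)$.

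We consider only $\lambda$ with $\Xi(\lambda)<\infty$, so that $g_l\in\cD$. By (\ref{eq:moebius}), the leading principal minors of $(Rg_1\ \cdots\ Rg_\rho)$ are
\[
\Delta_i(\zeta)=c^{\sigma i}D_i(\lambda,c\zeta).
\]
Together with (\ref{eq:q1}), this gives
\begin{equation}\label{eq:logs}
\log(1+\|g_l\|_w)\leq C\,\Xi(\lambda),\qquad\log|\Delta_i(0)|^{-1}\leq C\,\Xi(\lambda).
\end{equation}
The space $U_\lambda^*M$ is a submodule, because the coordinates of $\varphi_\lambda$ are multipliers. In both cases below, $R$ vanishes on $\cN_\lambda$. Writing $\cK=\cM_\lambda\ominus\cN_\lambda$ and $T=T_\lambda$, we will therefore have $RTx=\zeta Rx$ for $x\in\cK$. By Lemma \ref{lem:weights}, $T$ is a pure contraction.

\medskip
\emph{The finitely generated case.} Let $M_0=\sum\CC[z]f_l$ and $M_1=M^\perp$. Let $\cM_\lambda$ be the closure of $\sum\CC[z]g_l$ in $\cD$, and let $\cN_\lambda$ be the closure of $S_1\cM_\lambda$. Since $\cM_\lambda\subseteq U_\lambda^*M$, the first identity in (\ref{eq:division}) gives the second assertion in (1).

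For a polynomial $p$ we have $U_\lambda^*(pf_l)=(p\circ\varphi_{-\lambda})g_l$. The Taylor coefficients of $p\circ\varphi_{-\lambda}$ are absolutely summable, and $S_1$ and $S_2$ are power bounded on $\cD$. Hence $U_\lambda^*(pf_l)\in\cM_\lambda$, which proves (1). Moreover,
\begin{equation}\label{eq:action}
P_\cK U_\lambda^*(pf_l)=p(\lambda,cT)P_\cK g_l.
\end{equation}

Let $\cK_i$ be the $T$-invariant subspace generated by $P_\cK g_1,\ldots,P_\cK g_i$, so that $\cK_0=0$ and $\cK_k=\cK$. The compression $T_i$ of $T$ to $\cK_i\ominus\cK_{i-1}$ has the projection $x_i$ of $g_i$ as a cyclic vector. By (\ref{eq:triangular}), it suffices to bound each $\delta(T_i)$.

Suppose that $i\leq\rho$. Let $X_ix$ be the determinant formed from the first $i$ rows of $(Rg_1\ \cdots\ Rg_{i-1}\ Rx)$. The functions $Rg_l$ are bounded uniformly in $\lambda$, so by (\ref{eq:R}), $X_i$ is an intertwiner for $T$ of norm at most $C\varepsilon^{-1/2}$. It vanishes on $\cK_{i-1}$, so it restricts to an intertwiner for $T_i$ with $X_ix_i=\Delta_i$. Lemma \ref{lem:szego} and (\ref{eq:logs}) give the required bound.

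Suppose that $i>\rho$. The functions $D_\rho$ and $E_l(f_i)$ are multipliers. Let $p_m$ and $p_{ml}$ be their Fej\'er means. By (\ref{eq:cramer}),
\[
h_m=p_mf_i-\sum_{l\leq\rho}p_{ml}f_l\longrightarrow0\quad\text{in }H.
\]
Pass to a subsequence with $\sum\|h_m\|^2<\infty$. By Lemma \ref{lem:average}, $q_1(U_\lambda^*h_m)\to0$ for almost every $\lambda$. For such $\lambda$, (\ref{eq:action}) shows that $p_m(\lambda,cT_i)x_i\to0$. The functions $p_m(\lambda,c\zeta)$ converge boundedly and pointwise on $\DD$ to $D_\rho(\lambda,c\zeta)$. Hence $\Delta_\rho(T_i)x_i=0$, and so $\Delta_\rho(T_i)=0$. Since $\|\Delta_\rho\|_\infty\leq C$, Lemma \ref{lem:torsion} and (\ref{eq:logs}) give the required bound.

\medskip
\emph{The local case.} Let $M_0=M$, and let $M_1$ be the linear span of the joint generalized eigenvectors in $M^\perp$. Put
\[
\cM_\lambda=\cD\cap U_\lambda^*M,\qquad\cN_\lambda=\cM_\lambda\cap\ker R.
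\]
The first assertion in (1) follows from Lemma \ref{lem:average}. A vector $u\in M_1$ lies in a finite dimensional $S_1^*$-invariant subspace of $M^\perp$, on which $m_\lambda(S_1)^*$ is invertible for all but finitely many $\lambda$. For these $\lambda$, (\ref{eq:moebius}) gives $U_\lambda^*u=S_1^*v$ with $v\perp U_\lambda^*M$. The second identity in (\ref{eq:division}) now completes the proof of (1).

The map $R$ is injective on $\cK$. Let $\cK^{(i)}$ be the $T$-invariant subspace of all $x\in\cK$ for which the first $i$ coordinates of $Rx$ vanish. Then $\cK^{(0)}=\cK$, and restricting (\ref{eq:cramer}) to $\{z_1=\lambda\}$ shows that $\cK^{(\rho)}=0$. The $i$-th coordinate of $R$ is an injective intertwiner, of norm at most $\varepsilon^{-1/2}$, for the compression of $T$ to $\cK^{(i-1)}\ominus\cK^{(i)}$.

Let $O$ be an outer function with boundary modulus $\prod_{l\leq\rho}(1+|Rg_l|)$. By Jensen's inequality and (\ref{eq:R}),
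\[
|O(0)|\leq\prod_{l\leq\rho}(1+\varepsilon^{-1/2}\|g_l\|_w).
\]
Let $\psi_1,\ldots,\psi_i$ be the cofactors of the last row in the determinant $\Delta_i$, divided by $O$. These functions lie in the Smirnov class, and by Hadamard's inequality their boundary values have modulus at most $1$. So they lie in the unit ball of $H^\infty$. The vector $y=\sum_{l\leq i}\psi_l(T)P_\cK g_l$ belongs to $\cK^{(i-1)}$, its norm is at most $\sum\|g_l\|_w$, and the $i$-th coordinate of $Ry$ is $\Delta_i/O$. Apply Lemma \ref{lem:injective} to the projection of $y$ onto $\cK^{(i-1)}\ominus\cK^{(i)}$. Together with (\ref{eq:logs}) and (\ref{eq:triangular}), this proves (2).
\end{proof}

\subsection{Essential normality}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
By Lemma \ref{lem:generators}, the submodules in Theorem \ref{thm:A} are those of Theorem \ref{thm:B} with $\sigma=1$. Let $\mathcal{I}$ be the ideal of operators with $s_n=O(n^{-1/4})$ if $\sigma=1$, and with $s_n=O(n^{-1/4}\log n)$ if $\sigma>1$. By (\ref{eq:ambient}) and (\ref{eq:corners}), it is enough to prove that $QS_1^*P$ and $QS_2^*P$ belong to $\mathcal{I}$.

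For a unit vector $e\in\CC^2$, let $S_e$ be multiplication by $\langle z,e\rangle$, and put $Z_e=S_e^*-\frac12S_e^{*2}S_e$. We first show that $QZ_eP\in\mathcal{I}$ when $e$ is admissible. The hypotheses are invariant under unitary changes of variables, so we may take $e=(1,0)$.

Let $(F_i)$ and $(u_i)$ be orthonormal families of size $n$ in $M_0$ and $M_1$ respectively. For almost every $\lambda$, Proposition \ref{prop:trace} allows us to apply Proposition \ref{prop:slice} to the families $(U_\lambda^*F_i)$ and $(U_\lambda^*u_i)$. Insert the bound for $\delta(T_\lambda)$ and integrate. By Proposition \ref{prop:formula} and Lemma \ref{lem:average},
\[
\sum_{i=1}^n|\langle Z_eF_i,u_i\rangle|\leq Cj^{3/2}\big(1+\log(1/\varepsilon)\big)+Cnj^{-1/2}.
\]
By density, this holds for all orthonormal families of size $n$ in $M$ and $M^\perp$. So the right side bounds $ns_n(QZ_eP)$. The choice $j=\lceil\sqrt n\,\rceil$ gives $QZ_eP\in\mathcal{I}$.

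The map $e\mapsto QZ_eP$ is continuous and takes its values in a finite dimensional space of operators. The intersection of this space with $\mathcal{I}$ is closed, and the admissible vectors are dense. So this intersection contains $QZ_eP$ for every $e$, and also the integral of $\bar e_iQZ_eP$ with respect to the invariant probability measure $de$ on the sphere. Now
\[
\int\bar e_ie_k\,de=\tfrac12\delta_{ik},\qquad
\int\bar e_ie_ke_l\bar e_m\,de=\tfrac16(\delta_{ik}\delta_{lm}+\delta_{il}\delta_{km}).
\]
Using (\ref{eq:ambient}), we obtain
\[
\int\bar e_iZ_e\,de=\frac12S_i^*-\frac16S_i^*\sum_kS_k^*S_k=\frac13S_i^*-\frac{2-\sigma}6S_i^*(N+\sigma)^{-1}.
\]
Since $(N+\sigma)^{-1}\in\mathcal{I}$, it follows that $QS_i^*P\in\mathcal{I}$.
\end{proof}

\section{Failure of essential normality in three variables}\label{sec:three}

Fix $d$, $\sigma$ and $s$ as in Theorem \ref{thm:C}. Put $\tau=(\sigma-1)/2$, and fix an integer $m\geq8\sigma+18s$. Constants in this section depend only on these data. We write $\|\cdot\|$ for the norm of $H_d(\sigma)$ and $\|\cdot\|_\circ$ for that of $H_d^2$. We write $\|\cdot\|_*$ for the sum of the multiplier norm on $H_d^2$ and a submultiplicative norm of $C^s(\overline{\BB_d})$.

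Let $\cP_n$ be the space of homogeneous polynomials of degree $n$ in $z_1,z_2$. For $g\in\cP_n$, the formula for the norms of monomials gives
\begin{equation}\label{eq:layers}
\|z_3^ig\|_\circ=\binom{n+i}{i}^{-1/2}\|g\|_\circ,\qquad
\|z_3^ig\|\asymp(n+i+1)^{-\tau}\|z_3^ig\|_\circ.
\end{equation}
Also, $\|g\|_\circ^2$ is $n+1$ times the mean of $|g|^2$ over $\partial\BB_2$.

The idea is that $k$ lines in $\CC^2$ carry the zeros of some $W\in\cP_k$, but of no nonzero element of $\cP_{k-1}$. We place a finite set close to the boundaries of these lines. It will be thin enough to have almost no effect on $z_3^m$ and $z_3^mW$, and thick enough to exclude $z_3^m\cP_{k-1}$.

\subsection{A construction at one degree}

\begin{lem}\label{lem:nodes}
Let $2\leq k\leq K$ be integers. There are $\xi_1,\ldots,\xi_k\in\partial\BB_2$, $W\in\cP_k$ and $\Psi\in\cP_K$ such that
\begin{enumerate}
\item $\|g\|_\circ\leq k^{3/2}\max_l|g(\xi_l)|$ for all $g\in\cP_{k-1}$,
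\item $\Psi(\xi_l)=1$ for all $l$, and $\|\Psi\|_\circ\leq k^{3/2}$,
\item $\|W\|_\circ=1$ and $\|\Psi W\|_\circ\leq k^2K^{-1/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Take Fekete points, that is, points $\xi_l\in\partial\BB_2$ maximizing $|\det(p_i(\xi_l))|$ for a basis $p_1,\ldots,p_k$ of $\cP_{k-1}$. By Cramer's rule, the Lagrange polynomials $\ell_l\in\cP_{k-1}$ of these points are bounded by $1$ on the sphere. Hence $\|\ell_l\|_\circ\leq k^{1/2}$, which gives (1). Put $n=K-k+1$ and
\[
\Psi=\sum_l\ell_l\,\langle z,\xi_l\rangle^n.
\]
Then (2) holds. Since $\dim\cP_k=k+1$, there is a unit vector $W\in\cP_k$ vanishing at every $\xi_l$. In unitary coordinates with $\xi_l=(1,0)$, it is a combination of the monomials $z_1^{k-a}z_2^a$ with $a\geq1$. Multiplication by $z_1^n$ multiplies the squared norm of such a monomial by $\binom ka/\binom{K+1}a\leq k/K$. So $\|\langle z,\xi_l\rangle^nW\|_\circ\leq(k/K)^{1/2}$, and (3) follows.
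\end{proof}

\begin{prop}\label{prop:step}
For each $k\geq2$ there are a nonzero $W\in\cP_k$, a polynomial $h\in1+z_3\CC[z]$, and a finite set $V_k\subseteq\{z\in\BB_d\mid|z|^2\geq1-1/k\}$ of zeros of $h$, such that
\begin{enumerate}
\item $\|z_3^m(h-1)\|_*\leq Ck^{-1/2}$,
\item $\|z_3^m(h-1)W\|\leq Ck^{-1/2}\|z_3^mW\|$,
\item for $G\in I(V_k)$, the projection of $G$ onto $z_3^m\cP_{k-1}$ has norm at most $Ck^{-1/2}\|G\|$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:nodes} with $K=k^9$, and put
\[
t=K^{(m+1)/2+\tau}k^{2-m/2-\tau},\qquad h=1-tz_3\Psi.
\]
Since $m\geq8$, we have $t\geq K^4$. The polynomial $z_3^m(h-1)$ is homogeneous of degree $K+m+1$, and by (\ref{eq:layers}),
\[
\|z_3^m(h-1)\|_\circ\leq Ctk^{3/2}K^{-(m+1)/2}=Ck^{7/2-m/2+8\tau}\leq Ck^{-1/2}K^{-s}.
\]
For a homogeneous polynomial $p$ of degree $n$, the number $\|p\|_\circ$ is the multiplier norm of $p$, it dominates $\sup_{\BB_d}|p|$, and $\|\partial_ip\|_\circ\leq n\|p\|_\circ$. This gives (1). Similarly,
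\[
\frac{\|z_3^m(h-1)W\|}{\|z_3^mW\|}\leq C\,\frac{tK^{-(m+1)/2-\tau}k^2K^{-1/2}}{k^{-m/2-\tau}}=Ck^{-1/2},
\]
which is (2).

For (3), let $\xi$ be one of the points $\xi_l$, and consider the circle
\[
\omega\mapsto(\omega\xi,\ t^{-1}\omega^{-K},\ 0,\ldots,0),\qquad|\omega|^2=K/(K+1).
\]
It lies in $\BB_d$, since $t^{-2}(1+1/K)^K<1/(K+1)$. The polynomial $h$ vanishes on it, since $\Psi(\xi)=1$. For $G\in H_d(\sigma)$, write
\[
G(z_1,z_2,z_3,0,\ldots,0)=\sum_{n,i}z_3^iG_{n,i},\qquad G_{n,i}\in\cP_n.
\]
On the circle, $G$ equals $\sum G_{n,i}(\xi)t^{-i}\omega^{n-iK}$. Let $\eta(G)$ be $t^m$ times the coefficient of $\omega^{k-1-mK}$ in this expansion. Terms with $i<m$ do not contribute, because $K\geq k$. Hence
\[
\eta(G)=G_{k-1,m}(\xi)+\sum_{\nu\geq1}t^{-\nu}G_{k-1+\nu K,\,m+\nu}(\xi).
\]
The indices $(n,i)$ in the last sum satisfy $n\leq iK$, so $\binom{n+i}{i}\leq(e(K+1))^i\leq(6K)^i$. By (\ref{eq:layers}),
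\[
|G_{n,i}(\xi)|\leq\|G_{n,i}\|_\circ\leq C(6K)^{i/2}(iK)^\tau\|G\|.
\]
Since $t\geq2(6K)^{1/2}$, summing over $\nu$ gives
\[
|\eta(G)-G_{k-1,m}(\xi)|\leq Ct^{-1}K^{(m+1)/2+\tau}\|G\|=Ck^{m/2+\tau-2}\|G\|.
\]
The functional $\eta$ is an integral of point evaluations over a circle inside $\BB_d$, and so it is the norm limit of its Riemann sums. For each $\xi_l$, choose a Riemann sum within $k^{m/2+\tau-2}$ of $\eta$, and let $V_k$ be the set of all the nodes. If $G\in I(V_k)$, then these sums vanish at $G$, so $|G_{k-1,m}(\xi_l)|\leq Ck^{m/2+\tau-2}\|G\|$ for every $l$. By Lemma \ref{lem:nodes}(1) and (\ref{eq:layers}), $\|z_3^mG_{k-1,m}\|\leq Ck^{-1/2}\|G\|$.
\end{proof}

\subsection{The counterexample}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We choose integers $k_1<k_2<\ldots$ inductively. Let $W_j$ and $h_j$ be given by Proposition \ref{prop:step} for $k=k_j$, and put
\[
f_j=z_3^mh_1\cdots h_j,\qquad a_j=\|z_3^mW_j\|,\qquad v_j=z_3^mW_j/a_j.
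\]
Write $h_1\cdots h_{j-1}=1+z_3p$, where the polynomial $p$ is fixed before $k_j$ is chosen. Then
\begin{align*}
f_j-f_{j-1}&=(1+z_3p)z_3^m(h_j-1),\\
f_jW_j/a_j-v_j&=(1+z_3p)z_3^m(h_j-1)W_j/a_j+pz_3v_j,
\end{align*}
and $\|z_3v_j\|^2=(m+1)/(k_j+m+\sigma)$. By Proposition \ref{prop:step}(1) and (2), we can take $k_j$ so large that
\begin{gather*}
\|f_j-f_{j-1}\|_*\leq2^{-j},\qquad\|f_jW_j/a_j-v_j\|\leq2^{-j},\\
\|(f_j-f_{j-1})W_i/a_i\|\leq2^{-j}\quad(i<j).
\end{gather*}
Then $f_j$ converges in $\|\cdot\|_*$ to a multiplier $f$ of class $C^s$ on $\overline{\BB_d}$. It vanishes on $V=\bigcup_jV_{k_j}$, and this set has no accumulation point in $\BB_d$. The vectors $F_j=fW_j/a_j$ satisfy $\|F_j-v_j\|\leq2^{1-j}$. The $v_j$ are orthonormal, so $F_j\to0$ weakly and $\|F_j\|\to1$.

Now let $M$ be a submodule with $f\in M\subseteq I(V)$, and let $P$ be the projection onto $M$. Then $F_j\in M$. The vectors $S_1^*v_j$ and $S_2^*v_j$ lie in the unit ball of $z_3^m\cP_{k_j-1}$. By Proposition \ref{prop:step}(3), $PS_i^*v_j\to0$ for $i=1,2$. Moreover,
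\[
\|S_3^*v_j\|^2=\frac{m}{k_j+m+\sigma-1}\longrightarrow0,
\]
and $S_i^*v_j=0$ for $i>3$. Hence $A_i^*F_j=PS_i^*F_j\to0$ for every $i$. On the other hand, $\sum_i\|A_iF_j\|^2\to1$ by (\ref{eq:ambient}). Therefore
\[
\sum_{i=1}^d\langle[A_i^*,A_i]F_j,F_j\rangle\longrightarrow1
\]
along a weakly null sequence. So $M$ is not essentially normal, and by (\ref{eq:corners}), neither is its quotient.
\end{proof}

\begin{rem}
The proof shows that $0$ belongs to the essential spectrum of $\sum A_iA_i^*$, so the tuple $(A_1,\ldots,A_d)$ is not even Fredholm. When $\sigma=1$, it also follows from \cite[Theorem 3.3]{Ken15} that the singly generated submodule in Theorem \ref{thm:C} is not $p$-essentially decomposable for any $p>d$.
\end{rem}

\begin{rem}
Our results do not decide Douglas's conjecture for the Bergman space of $\BB_2$, which is the case $d=2$, $\sigma=3$. The hypothesis $\sigma\leq2$ enters through (\ref{eq:w}). It ensures that the restriction of a function to almost every slice lies in the Hardy space of the disc.
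\end{rem}

\end{document}
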